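\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\Ga{\mathcal G}
\newcommand\uf{\mathfrak u}
\newcommand\Pb{\mathsf P}
\newcommand\Ex{\mathsf E}
\newcommand\one{\mathbf 1}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\Var{\operatorname{\sf Var}}
\newcommand\Cov{\operatorname{\sf Cov}}
\newcommand\dist{\operatorname{\sf dist}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}

\begin{document}
\title[Positive harmonic functions for lamplighters on trees]
{Positive harmonic functions for\\ lamplighter random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

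\begin{abstract}
We determine all positive harmonic functions for the switch--walk--switch
random walk on $\Z_r\wr\Ga$, where the Cayley graph of $\Ga$ is a homogeneous
tree of degree at least $3$ and the lamplighter performs any nearest neighbour
random walk on $\Ga$. The minimal Martin boundary embeds in the geometric
boundary, whose points consist of an end and a configuration accumulating at
most at that end. If the walk on the tree is not symmetric, every point occurs.
If it is symmetric, only a proper subset occurs. We characterise this subset by
a Wiener-type test on the subtree spanned by the lit lamps.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every vertex of the homogeneous tree $\T$ of degree $d\ge3$ carries a lamp,
whose state lies in the cyclic group $\Z_r$, $r\ge2$. The state $0$ means
``dark''. In each unit of time a lamplighter crosses a randomly chosen edge and
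resets the lamps at its two ends to independent, uniformly distributed states.
This is the \emph{switch--walk--switch} model.

To be precise, regard $\T$ as the Cayley graph of a free product $\Ga$ of
groups $\Z$ and $\Z_2$, with identity $o$. Let $\mu$ be a probability measure
on $\Ga$ whose support is the set of neighbours of $o$, and put
$p(x,x')=\mu(x^{-1}x')$. A state of our process is a pair $(\eta,x)$, where
$x\in\T$ and $\eta:\T\to\Z_r$ has finite support. The states form the wreath
product $\Gamma=\Z_r\wr\Ga$, with identity $e=(0,o)$. The process is the random
walk $Z_l=(Y_l,X_l)$ on $\Gamma$ with
\begin{equation}\label{eq:P}
P\bigl((\eta,x),(\eta',x')\bigr)=
\begin{cases}p(x,x')/r^2&\text{if $x\sim x'$ and $\eta'=\eta$ off $\{x,x'\}$},\\
0&\text{otherwise.}\end{cases}
\end{equation}

Let $\Pi$ be the set of pairs $\beta=(\zeta,\uf)$, where $\uf$ is an end of
$\T$ and $\zeta:\T\to\Z_r$ is a configuration whose support has no
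accumulation point other than $\uf$. Convergence to $\beta$ means that the
positions tend to $\uf$ and the configurations tend pointwise to $\zeta$.
{\sc Karlsson and Woess}~\cite{KW} showed that $\Pi$, with the limit
distribution of $(Z_l)$, is the Poisson boundary. This describes the
\emph{bounded} harmonic functions, and it concerns almost all points of $\Pi$.
Our aim is to describe all \emph{positive} harmonic functions, that is, the
minimal Martin boundary. For this one has to examine every single point.

One might expect the answer to be $\Pi$ again. That is correct exactly when
$\mu$ is not symmetric. In general the answer is as follows. Let
\[
q(x,y)=\sqrt{p(x,y)p(y,x)}\,,\qquad Qf(x)=\sum_y q(x,y)f(y)\,.
\]
For $\beta=(\zeta,\uf)\in\Pi$, let $y_0=o,y_1,y_2,\dots$ be the ray to $\uf$.
The \emph{hull} $H$ of $\beta$ is the smallest subtree containing this ray and
$\supp(\zeta)$. We call $\beta$ \emph{slender} if there is a function
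$\varphi:\T\to(0,\infty)$ with
\begin{equation}\label{eq:slender}
\varphi-Q\varphi\ \ge\ \frac{\one_H}{\varphi}\quad\text{on }\T
\qquad\text{and}\qquad\sum_{j=0}^\infty\frac1{\varphi(y_j)^2}=\infty\,.
\end{equation}
Theorem~\ref{thm:main} states that the minimal harmonic functions correspond
bijectively to the slender points, and it gives a limit formula for each of
them. For example, let $\mu$ be symmetric, and light all lamps up to depth
$j^\alpha$ in a side branch at $y_j$, for every $j$. The resulting point
carries a minimal harmonic function if and only if $\alpha\le1$.

Our starting point is the construction behind the theorem of \cite{KW}. There,
the tree is cut at a vertex between two ends, and one half of a limit
configuration is glued to the opposite half of another. The spliced
configurations have finite support, and counting them verifies the strip
criterion of {\sc Kaimanovich}~\cite{Kai}. We splice $\zeta$ with the starting
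configuration instead, and obtain the minimal harmonic functions from the
probabilities of hitting the spliced states. We also apply the same operation
to trajectories: the two sides of a cut can be recombined freely, provided that
the number of crossings agrees. The main work is to control this number, which
is in general not tight.

We end this introduction with some earlier work. The study of Poisson
boundaries of lamplighter groups began with {\sc Kaimanovich and
Vershik}~\cite{KV}. The identification in \cite{KW} was followed by those of
{\sc Sava}~\cite{Sa}, {\sc Erschler}~\cite{Er}, {\sc Lyons and Peres}~\cite{LP}
and {\sc Frisch and Silva}~\cite{FS}. The last of these covers arbitrary base
groups, assuming finite entropy and stabilisation of the lamps. Much less is
known about positive harmonic functions. For free and hyperbolic groups they
were found by {\sc Derriennic}~\cite{De} and {\sc Ancona}~\cite{An}. The
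results closest to ours are those of {\sc Woess}~\cite{Wo1} and {\sc Brofferio
and Woess}~\cite{BW1}, \cite{BW2}. They treat a class of walks on $\Z_r\wr\Z$
by realising its Cayley graph as a horocyclic product of two trees. To our
knowledge, the minimal Martin boundary has not been determined before for any
lamplighter walk over a non-amenable base group.

Several of our tools are borrowed. The use of crossing numbers goes back to
{\sc Knight}~\cite{Kn}, and densities of local times in terms of Bessel
functions appear in {\sc Brydges, van der Hofstad and K\"onig}~\cite{BHK}.
The link between lamplighters and percolation is taken from {\sc Lehner,
Neuhauser and Woess}~\cite{LNW}. Estimating covariances by integration by parts
and a maximum principle is in the spirit of {\sc Helffer and
Sj\"ostrand}~\cite{HS}.

\section{Convergence of the conditioned walks}\label{conv}

A function $h:\Gamma\to(0,\infty)$ is \emph{harmonic} if $Ph=h$. We always
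normalise by $h(e)=1$. It is \emph{minimal} if every non-negative harmonic
function below $h$ is a multiple of $h$. The \emph{$h$-process} is the Markov
chain with transition probabilities $P(g,g')h(g')/h(g)$. Its law from $g$ is
$\Pb^h_g$, and $\Pb^h=\Pb^h_e$.

The chain \eqref{eq:P} is irreducible and transient and has finite range. We
use two standard facts about such chains, see \cite[\S24]{Wbook} and
\cite[Ch.~7]{Wden}. First, every positive harmonic function is the barycentre
of a unique probability measure on the Borel set of minimal ones, and $\Pb^h$
is the corresponding mixture. Second, if $h$ is minimal, then every
shift-invariant event has $\Pb^h_g$-probability $0$ for all $g$, or $1$ for all
$g$.

\begin{thm}\label{thm:conv}
For every minimal harmonic function $h$ there is a point $\beta(h)\in\Pi$ to
which the $h$-process converges almost surely.
\end{thm}

\begin{proof}
Suppose that $(X_l)$ visits some vertex infinitely often with positive
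probability, and hence almost surely from every starting point. Since
$h(g')\ge P(g',g)h(g)$, the non-zero transition probabilities of the
$h$-process are bounded below. So every vertex $x$ is visited almost surely.
If $\tau$ is the hitting time of $x$, this says that
\[
h(\eta,y)=\Ex_{(\eta,y)}\bigl[h(Z_\tau)\,;\ \tau<\infty\bigr],
\]
where the expectation refers to the unconditioned walk. For $y\ne x$ the right
hand side does not depend on $\eta(x)$, because that lamp is reset on arrival.
By harmonicity, $h(\eta,x)$ does not depend on $\eta(x)$ either. As $x$ is
arbitrary, $h$ is a function of the position alone. Then $(X_l)$ is a Doob
transform of the transient chain $p$, and is therefore transient. This is a
contradiction.

Thus every vertex is visited finitely often. Hence $X_l$ tends to an end,
every lamp stabilises, and the lit lamps accumulate at most at that end. The
limit is a shift-invariant random variable, so it is almost surely constant.
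\end{proof}

\section{Splicing}\label{splice}

In this section and the next we fix $\beta=(\zeta,\uf)\in\Pi$, with ray $(y_j)$
and hull $H$. Let $\T_n$ be the component of $o$ after removal of the edge
$[y_n,y_{n+1}]$. The set $H_n=H\cap\T_n$ is finite. Write $\tau_n$ for the time
when $(X_l)$ first hits $y_n$, and put
\begin{equation}\label{eq:Fn}
F_n^\beta(g)=\Pb_g\bigl[\tau_{n+1}<\infty\,,\ Y_{\tau_{n+1}}=\zeta
\text{ on }\T_n\bigr].
\end{equation}
If $g=(\eta,x)$ with $x\in\T_n$, this is the probability of arriving at
$y_{n+1}$ with the spliced configuration, which is $\zeta$ on $\T_n$ and $\eta$
elsewhere, apart from the lamp at $y_{n+1}$. Let $\Pb^{(n)}$ be the law of the
walk started at $e$, stopped at $\tau_{n+1}$, and conditioned on the event in
\eqref{eq:Fn}. We call it the \emph{$\beta$-walk of order $n$}. An $h$-process
started at $e$ that converges almost surely to $\beta$ is a \emph{$\beta$-walk
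of order $\infty$}.

For $x\in\T$, let $x^+$ be its neighbour towards $\uf$, and let $k_x$ be the
number of steps from $x^+$ to $x$. We abbreviate $k_j=k_{y_j}$. A $\beta$-walk
of order at least $n$ makes $k_n+1$ sojourns in $\T_n$. The first starts at
$o$, the others at $y_n$, and each ends with a step to $y_{n+1}$. The
\emph{inner part} of the trajectory is the list of these sojourns, together
with all lamp values written in $\T_n$. Everything else, including $k_n$, forms
the \emph{outer part}. The \emph{weight} of an inner part is the product of $p$
over its steps, times $1/r$ for each lamp value written.

\begin{lem}\label{lem:splice}
Consider a $\beta$-walk of order at least $n$. Given the outer part, the inner
part is distributed, proportionally to its weight, on the lists of $k_n+1$
sojourns that leave the configuration $\zeta$ on $\T_n$.
\end{lem}

\begin{proof}
Let $\omega$ be a possible trajectory up to the last exit from $\T_n$, with
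final state $g$. Its probability is its $P$-probability times a function of
$g$, and the law of its continuation depends only on $g$. The $P$-probability
is the weight of the inner part times a function of the outer part. The state
$g$ is the splice of $\zeta$ on $\T_n$ with the configuration produced by the
outer part, so it does not depend on the inner part.
\end{proof}

Summing over the lamp values, we find that a list of sojourns in the tree with
range $R\subset\T_n$ has weight $r^{-|R|}\prod p$ if $R\supset H_n$, and weight
$0$ otherwise. Now attach to each visit of a vertex an independent exponential
holding time with mean $1$. Let $t_x$ be the total time spent at $x$, and put
$s_x=\sqrt{t_x}$.

If $x\in H$ has a neighbour $w\notin H$, we call the branch $B$ that starts at
$w$ and points away from $x$ \emph{dark}. For such a branch put
\[
M_{xw}(t)=\sum_{k\ge0}\frac{t^k}{k!}\sum_{\gamma_1,\dots,\gamma_k}
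p(\gamma_1)\cdots p(\gamma_k)\,r^{-|B\cap(\gamma_1\cup\dots\cup\gamma_k)|}\,,
\]
where the $\gamma_i$ run through the excursions from $x$ into $B$ and back. Let
$I_0,I_1$ be the modified Bessel functions. For $a\ge0$, let $\nu_n^a$ be the
probability measure on $(0,\infty)^{H_n}$ with density proportional to
\begin{equation}\label{eq:density}
\begin{aligned}
e^{U(s)}={}&\prod_{x\in H_n}\Bigl(s_x\,e^{-s_x^2}
\prod_{w\sim x,\ w\notin H}M_{xw}(s_x^2)\Bigr)
\prod_{j=0}^nI_0(z_{y_jy_{j+1}})\\
&\times\prod_{x\in H_n\text{ off the ray}}\frac{s_{x^+}}{s_x}\,I_1(z_{xx^+})\,,
\end{aligned}
\end{equation}
where $z_{xy}=2q(x,y)s_xs_y$ and $s_{y_{n+1}}=a$. Integrability is checked in
Section~\ref{est}.

\begin{pro}\label{pro:law}
Under $\Pb^{(n)}$, the field $(s_x)_{x\in H_n}$ has law $\nu_n^0$. For a
$\beta$-walk of order at least $N>n$, the following hold.
\begin{enumerate}
\item[(a)] Given $s_{y_{n+1}}=a$ and $s_{y_{n+2}},\dots,s_{y_N}$, the field on
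$H_n$ has law $\nu_n^a$. The conditional law of the inner part at level $n$
depends only on $\beta$, $n$ and $a$.
\item[(b)] $\Ex\bigl[1/(k_n+1)\mid s_{y_n},s_{y_{n+1}}\bigr]
\le\min\{1,\,2/z_{y_ny_{n+1}}\}$.
\end{enumerate}
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:splice} at level $N$ and fix $k_N$. The number of steps
from $x$ to $x^+$ is $k_x'=k_x+1$ on the ray, and $k_x'=k_x$ off the ray. So
$x$ is visited $n_x=k_x'+\sum_{w^+=x}k_w$ times. The range contains $H_N$
precisely when $k_x\ge1$ for all $x\in H_N$ off the ray.

Given these numbers and the successive excursions into each dark branch, a list
of sojourns is determined by the order in which the exits are used at each
$x\in H_N$. A family of orders occurs if and only if the last exit from every
$x$ leads to $x^+$. This is the usual last-exit bijection for Eulerian paths,
in the case of a tree. Thus there are
$(n_x-1)!\big/\bigl((k_x'-1)!\prod_{w^+=x}k_w!\bigr)$ choices at $x$, and the
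weight does not depend on them.

Multiply by the density $t_x^{n_x-1}e^{-t_x}/(n_x-1)!$ of $t_x$, and sum over
the dark branches. The joint law of $(k_x,t_x)_{x\in H_N}$ is then proportional
to the product of the following factors: $e^{-t_x}\prod_wM_{xw}(t_x)$ for each
vertex, $t_{y_N}^{k_N}$, and
\[
\frac{\bigl(q(x,x^+)^2\,t_xt_{x^+}\bigr)^{k_x}}{k_x!\,k_x!}
\qquad\text{or}\qquad
\frac{q(x,x^+)^{2k_x}\,t_x^{k_x-1}\,t_{x^+}^{k_x}}{(k_x-1)!\,k_x!}
\]
for each edge $[x,x^+]$ of $H_N$ on or off the ray, respectively. Summing over
the $k_x$ gives the Bessel factors in \eqref{eq:density}. Since $k_N=0$ under
$\Pb^{(N)}$, the first assertion follows. The product form, together with
Lemma~\ref{lem:splice}, gives (a). With $z=z_{y_ny_{n+1}}$, the conditional
probability of $k_n=k$ is $(z/2)^{2k}/\bigl(k!^2I_0(z)\bigr)$. Hence the
expectation in (b) equals $2I_1(z)/\bigl(zI_0(z)\bigr)$, and $I_1\le I_0$.
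\end{proof}

For $i\le N$, let $W_{i,N}$ be the number of steps from $y_{i+1}$ to $y_i$
made from time $\tau_{N+1}$ on.

\begin{lem}\label{lem:return}
For a $\beta$-walk of order at least $N$,
\[
\Ex\bigl[W_{i,N}\mid k_0,k_1,\dots\bigr]=k_i\prod_{j=i+1}^N\frac{k_j}{k_j+1}\,.
\]
\end{lem}

\begin{proof}
Clearly $W_{N,N}=k_N$. By the preceding proof, given the crossing numbers, the
orders of the exits at $y_1,\dots,y_N$ are independent. At $y_j$, the $k_{j-1}$
backward steps along the ray are placed uniformly into the $k_j+1$ gaps that
precede the forward steps. Now $W_{j,N}$ is determined by the orders at
$y_{j+1},\dots,y_N$, and $W_{j-1,N}$ is the number of backward steps in the
last $W_{j,N}$ gaps. Its conditional mean is therefore
$W_{j,N}\,k_{j-1}/(k_j+1)$. The formula follows by induction.
\end{proof}

\section{Estimates for the local times}\label{est}

From now on, $C$ denotes constants that depend only on $\mu$ and $r$. In
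particular, they do not depend on $\beta$, $n$ or $a$.

The kernel $q$ is symmetric. Its row sums have a common value $\kappa\le1$, and
$\kappa=1$ if and only if $\mu$ is symmetric. The \emph{$q$-walk} moves
according to $q$ and dies with probability $1-\kappa$ at each step. Let
$G(x,y)$ be its Green function and $F(x,y)=G(x,y)/G(o,o)$ its hitting
probabilities. Both are symmetric, and $F$ is multiplicative along geodesics.
There is $\theta<1$ such that $F(x,y)\le\theta$ for $x\sim y$. For $\kappa<1$
this is obvious. For $\kappa=1$ it holds because every branch of $\T$ is
transient and there are finitely many types of edges. Let $q_0>0$ be the
smallest value of $q$ on edges.

\begin{lem}\label{lem:dark}
For every dark branch and all $s>0$,
\[
0\le 2q(x,w)F(w,x)\,s-\frac{d}{ds}\log M_{xw}(s^2)\le C\,.
\]
\end{lem}

\begin{proof}
Declare the vertices of the branch $B$ open, independently with probability
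$1/r$. Let $\xi$ be the total weight of the excursions from $x$ that use only
open vertices of $B$. Then $M_{xw}(t)=\Ex\,e^{t\xi}$. Closed paths have the
same weight for $p$ and for $q$, so that $0\le\xi\le f:=q(x,w)F(w,x)$. The
function $\chi(t)=ft-\log M_{xw}(t)$ is concave, with $\chi(0)=0$ and
$0\le\chi'\le1$. We have to bound $2s\chi'(s^2)$. Since
$\chi'(t)\le\chi(t)/t$, it suffices to show that $\chi(t)\le C\sqrt t$ for
$t\ge1$.

Put $\varepsilon=t^{-1/2}$ and $D=\{y\in B:F(y,x)\ge\varepsilon\}$. The
excursions that visit $B\setminus D$ have total weight at most $\varepsilon$.
Opening all of $D$ therefore gives $\chi(t)\le|D|\log r+\varepsilon t$.

If $D$ is not empty, it is a finite subtree containing $w$. As $d\ge3$, at
least $|D|$ vertices $y\in B\setminus D$ are adjacent to $D$. For each of them,
consider the event that the $q$-walk from $x$ hits $y$ and never visits $y^+$
afterwards. These events are disjoint, and each has probability at least
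$\varepsilon q_0(1-\theta)$. Hence $|D|\le C/\varepsilon$.
\end{proof}

\begin{lem}\label{lem:bessel}
The function $A(z)=zI_0(z)/I_1(z)-z$ is decreasing on $(0,\infty)$, and
$1/2<A<2$. Moreover,
\[
zI_1'(z)/I_1(z)=z+A(z)-1\qquad\text{and}\qquad z-2\le zI_0'(z)/I_0(z)\le z\,.
\]
\end{lem}

\begin{proof}
The identities $I_0'=I_1$ and $I_1'=I_0-I_1/z$ give the first formula, as well
as $zI_0'/I_0=z^2/(z+A)$ and
\[
zA'=z(1-2A)+A(2-A)\,.
\]
Near $0$ we have $A(z)=2-z+O(z^2)$. At a point where $A=1/2$ we would have
$A'>0$, so this value is never reached. At a zero of $A'$, differentiation
gives $zA''=1-2A<0$, so $A'$ cannot have a first zero. The remaining assertions
follow.
\end{proof}

For a function $f$ on $H$, define
\[
\Lambda f(x)=f(x)-\sum_{y\in H}q(x,y)f(y)-\sum_{w\notin H}q(x,w)F(w,x)f(x)\,.
\]
Extend $f$ to $\T$ by $\bar f(w)=F(w,x)f(x)$, where $x$ is the point of $H$
closest to $w$. Then $\bar f-Q\bar f$ equals $\Lambda f$ on $H$ and vanishes
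elsewhere. In particular, $\Lambda G(\cdot,y)=\one_{\{y\}}$ for $y\in H$. The
operator $\Lambda$ is the identity minus an irreducible substochastic kernel on
the infinite set $H$. So the \emph{maximum principle} holds: if $\Lambda f\le0$
on a finite set $D\subset H$ and $f\le0$ at the vertices of $H\setminus D$
adjacent to $D$, then $f\le0$ on $D$.

Call $x\in H$ \emph{exceptional} if it lies on the ray or has a neighbour
outside $H$, and \emph{regular} otherwise. Let $E$ be the set of exceptional
vertices, and let $v=\sum_{y\in E}G(\cdot,y)$. Then
\begin{equation}\label{eq:v}
\Lambda v=\one_E\qquad\text{and}\qquad0\le v\le C\,.
\end{equation}
Indeed, the contribution of the ray is bounded by a geometric series. A visit
of the $q$-walk to a vertex with a neighbour outside $H$ is its last visit to
$H$ with probability at least $q_0(1-\theta)$, which bounds the rest.

The two lemmas allow us to differentiate \eqref{eq:density} in the form
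\begin{equation}\label{eq:grad}
\partial U/\partial s_x=-2\Lambda s(x)+\rho_x(s)\,,\qquad x\in H_n\,.
\end{equation}
At an exceptional vertex, $|\rho_x|\le C(1+1/s_x)$. At a regular vertex, the
factor $s_x$ contributes $1/s_x$, each of the $d-1$ edges pointing away from
the ray contributes $A/s_x$, and the edge to $x^+$ contributes $(A-2)/s_x$.
Thus
\begin{equation}\label{eq:rho}
\rho_x=\frac1{s_x}\Bigl(\sum_{y\sim x}A(z_{xy})-1\Bigr)
\in\Bigl[\frac1{2s_x}\,,\,\frac{2d}{s_x}\Bigr].
\end{equation}
This is a decreasing function of all the variables. Its positivity, which uses
$d\ge3$, is the reason why some points of $\Pi$ will be lost.

The restriction $\Lambda_n$ of $\Lambda$ to $H_n$ is symmetric and positive
definite. The density $e^U$ is at most a polynomial times
$\exp(-\langle s,\Lambda_ns\rangle+2as_{y_n})$, and it vanishes at least
linearly at $s_x=0$. So $\nu_n^a$ is well defined, it has all moments, and we
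may integrate by parts without boundary terms.

Each Bessel factor is a power series in $s_xs_y$ with non-negative
coefficients. Hence $e^U$ is log-supermodular, that is,
$U(s\vee s')+U(s\wedge s')\ge U(s)+U(s')$. By the FKG inequality for such
densities \cite{KR}, increasing functions are non-negatively correlated under
$\nu_n^a$. For $a<a'$ the density of $\nu_n^{a'}$ with respect to $\nu_n^a$ is
an increasing function of $s_{y_n}$. Therefore \emph{$\nu_n^a$ increases
stochastically with $a$}.

Let $m_n^a(x)$ be the mean of $s_x$ under $\nu_n^a$, with $m_n^a(y_{n+1})=a$.

\begin{pro}\label{pro:est}
For all $n\ge0$, $0\le a\le a'$ and $x\in H_n$, the following hold under
$\nu_n^a$, with $m=m_n^a$.
\begin{enumerate}
\item[(a)] $\Ex[1/s_x]\le C$, and hence $m(x)\ge1/C$.
\item[(b)] $\Var(s_x)\le C$.
\item[(c)] $\Lambda m(x)\le C/m(x)+C\,\one_E(x)$. Also,
$\Lambda m(x)\ge1/\bigl(4m(x)\bigr)$ if $x$ is regular, and
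$\Lambda m(x)\ge-C$ if $x$ is exceptional.
\item[(d)] $0\le m_n^{a'}(x)-m_n^a(x)\le C+(a'-a)\,\theta^{\dist(x,y_{n+1})}$.
\end{enumerate}
\end{pro}

\begin{proof}
Expanding the last factor $I_0$ in its power series shows that $\nu_n^a$ is a
mixture of the laws that belong to fixed values of $k_n$. Given the sojourns,
the $s_x$ are therefore independent, with densities proportional to
$s^{2n_x-1}e^{-s^2}$, where $n_x\ge1$. For such a density the mean of $1/s$,
conditioned on $s<1$, is at most $6$. So for every function $Y\ge0$ of the
coordinates other than $s_x$,
\begin{equation}\label{eq:small}
\Ex[Y/s_x\,;\ s_x<1]\le6\,\Ex[Y\,;\ s_x<1]\,.
\end{equation}
Taking $Y=1$ proves (a).

For (b), fix $y\in H_n$ and put $V=\Var(s_y)$. Let $c(x)=\Cov(s_y,s_x)$, with
$c(y_{n+1})=0$. We claim that
\begin{equation}\label{eq:mixed}
\Ex\bigl[\,|s_y-m(y)|/s_x\bigr]\le C(1+\sqrt V\,)\,.
\end{equation}
Only the event $s_x<1$ needs attention. If $x\ne y$, use \eqref{eq:small} with
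$Y=|s_y-m(y)|$. If $x=y$, use it with $Y=1+m(y)$, which on this event lies
between $|s_y-m(y)|$ and $2+|s_y-m(y)|$.

Integration by parts gives
$\Ex[(s_y-m(y))\,\partial U/\partial s_x]=-\one_{\{y\}}(x)$. By
\eqref{eq:grad}, this means
\[
2\Lambda c(x)=\one_{\{y\}}(x)+\Cov(s_y,\rho_x)\,.
\]
At regular vertices the covariance is at most $0$, by \eqref{eq:rho} and FKG.
At exceptional ones it is at most $C(1+\sqrt V\,)$, by \eqref{eq:mixed}. The
maximum principle and \eqref{eq:v} yield
$c\le G(\cdot,y)+C(1+\sqrt V\,)\,v$. At $y$ this reads
$V\le C(1+\sqrt V\,)$, which proves (b).

If $m(x)\ge2$, then \eqref{eq:small}, (b) and Chebyshev's inequality give
\[
\Ex[1/s_x]\le2/m(x)+7\,\Pb[s_x<m(x)/2]\le C/m(x)\,.
\]
For $m(x)<2$ the same bound follows from (a). By Jensen's inequality,
$\Ex[1/s_x]\ge1/m(x)$. Now (c) follows from $\Ex[\partial U/\partial s_x]=0$,
that is, from $2\Lambda m(x)=\Ex\,\rho_x$.

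Finally, $f=m_n^{a'}-m_n^a$ is non-negative by stochastic monotonicity. At
regular vertices $\Lambda f\le0$, because $\rho_x$ is decreasing and does not
involve $s_{y_{n+1}}$. At exceptional ones $\Lambda f\le C$, by (a). The
maximum principle gives $f\le Cv+(a'-a)F(\cdot,y_{n+1})$, which proves (d).
\end{proof}

\begin{lem}\label{lem:forget}
Fix $i$. The total variation distance between the laws of $s_{y_i}$ under
$\nu_n^a$ and under $\nu_n^0$ tends to $0$ as $n\to\infty$, uniformly for
$0\le a\le n+1$.
\end{lem}

\begin{proof}
Under $\nu_n^a$, the sequence $s_{y_n},s_{y_{n-1}},\dots$ is a Markov chain.
Given $s_{y_{j+1}}=b$, the law $\pi_j^b$ of $s_{y_j}$ is its law under
$\nu_j^b$.

Let $L\ge1$ and $b<b'\le b+L$. Up to an additive constant, the logarithm of
$d\pi_j^{b'}/d\pi_j^b$ is $\ell(s)=\log I_0(2qb's)-\log I_0(2qbs)$, where
$q=q(y_j,y_{j+1})$. By Lemma~\ref{lem:bessel},
$0\le\ell'(s)\le2L+2/s$. By Proposition~\ref{pro:est}(a), (b) and (d), there is
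an interval in $[1/C,\infty)$, of length bounded in terms of $L$, to which both
laws give mass at least $1/2$. The oscillation of $\ell$ on this interval is
bounded in terms of $L$. So the two laws have a common part of mass at least
$\delta_L>0$, where $\delta_L$ does not depend on $j,b,b'$.

Run two copies $(S_j)$ and $(S_j')$ of the chain from $S_{n+1}=0$ and
$S_{n+1}'=a$, using a maximal coupling at each step. The likelihood ratios are
increasing, so this coupling preserves $S_j\le S_j'$. For large $n$ and
$j\le n/2$, Proposition~\ref{pro:est}(d) gives $\Ex[S_j'-S_j]\le C$. Hence the
probabilities $u_j=\Pb[S_j\ne S_j']$ satisfy
\[
u_{j-1}\le u_j-\delta_L\,(u_j-C/L)\,.
\]
It follows that $u_i\le C/L+(1-\delta_L)^{\lfloor n/2\rfloor-i}$. Let first $n$
and then $L$ tend to infinity.
\end{proof}

\section{The minimal Martin boundary}\label{martin}

Let $\Pi^*$ be the set of slender points of $\Pi$, as defined in
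\eqref{eq:slender}.

\begin{thm}\label{thm:main}
For the random walk \eqref{eq:P}, the map $h\mapsto\beta(h)$ is a bijection
from the set of minimal harmonic functions onto $\Pi^*$. The function that
corresponds to $\beta\in\Pi^*$ is
\[
K_\beta(g)=\lim_{n\to\infty}\frac{F_n^\beta(g)}{F_n^\beta(e)}\,.
\]
Consequently, every positive harmonic function has the form
$\int_{\Pi^*}K_\beta\,d\lambda(\beta)$ for a unique finite Borel measure
$\lambda$.
\end{thm}

\begin{proof}
We write $m_n=m_n^0$. By Proposition~\ref{pro:law}(a), the law of the field on
$H_n$ under $\nu_{n+1}^0$ is a mixture of the measures $\nu_n^a$. So $m_n(x)$
increases with $n$.

\smallskip\noindent
\emph{Step 1: the point $\beta=\beta(h)$ is slender.}
Let $h$ be minimal. Under $\Pb^h$ we have $W_{i,N}\le k_i<\infty$, and
$W_{i,N}\to0$ almost surely as $N\to\infty$. By Lemma~\ref{lem:return} and
conditional dominated convergence, $k_i\prod_{j>i}k_j/(k_j+1)=0$ for every $i$.
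If $\sum_j1/(k_j+1)$ converged, this product would be positive for large $i$.
Thus
\begin{equation}\label{eq:diverge}
\sum_j\frac1{k_j+1}=\infty\qquad\Pb^h\text{-almost surely.}
\end{equation}

The law of the field on $H_n$ under $\Pb^h$ dominates $\nu_n^0$. So the medians
of $s_o$ under $\nu_n^0$ are bounded in $n$. By Proposition~\ref{pro:est}(b),
the same is true of $m_n(o)$. The inequality $\Lambda m_n\ge-C$ gives
$q_0\,m_n(y)\le m_n(x)+C$ for neighbours $x,y\in H_n$. Hence $m=\lim m_n$ is
finite on $H$.

We combine Proposition~\ref{pro:law}(b), the same domination and Chebyshev's
inequality. For $n>j$ they give
\[
\Ex^h\Bigl[\frac1{k_j+1}\Bigr]
\le\int\min\Bigl\{1,\frac1{q_0\,s_{y_j}s_{y_{j+1}}}\Bigr\}\,d\nu_n^0
\le\frac C{m_n(y_j)^2}+\frac C{m_n(y_{j+1})^2}\,.
\]
Letting $n\to\infty$ and using \eqref{eq:diverge}, we obtain
$\sum_jm(y_j)^{-2}=\infty$.

By Proposition~\ref{pro:est}(c) and \eqref{eq:v}, there is a constant $C_1$
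such that $f=m+C_1v$ satisfies $\Lambda f\ge1/(4m)$ at regular vertices and
$\Lambda f\ge1$ at exceptional ones. Since $1/C\le m\le f\le Cm$, we have
$f\,\Lambda f\ge1/C$ on $H$ and $\sum_jf(y_j)^{-2}=\infty$. A large multiple of
$\bar f$ therefore satisfies \eqref{eq:slender}.

\smallskip\noindent
\emph{Step 2: $h$ is determined by $\beta(h)$.}
By Proposition~\ref{pro:law}(b),
\[
\sum_{j\ge1}\Ex^h\bigl[1/(k_j+1)\,;\ s_{y_j}>j,\ s_{y_{j+1}}>j\bigr]<\infty\,.
\]
In view of \eqref{eq:diverge}, almost surely $s_{y_j}\le j$ for infinitely many
$j$. Given $N$, let $J$ be the largest such index with $j\le N$, and $J=0$ if
there is none. Then $J\to\infty$ almost surely as $N\to\infty$. The event
$J=n+1$ depends only on $s_{y_{n+1}},\dots,s_{y_N}$. Conditionally on it, the
field on $H_n$ is distributed as a mixture of measures $\nu_n^a$ with
$a\le n+1$.

By Step 1, the laws of $s_{y_i}$ under $\nu_n^0$ are tight. They increase
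stochastically with $n$, so they converge weakly. By Lemma~\ref{lem:forget},
the limit is the law of $s_{y_i}$ under $\Pb^h$. That law therefore depends
only on $\beta$.

By Proposition~\ref{pro:law}(a), the law of the inner part at every level
depends only on $\beta$. So does the probability of every finite initial
trajectory. For a trajectory from $e$ to $g$, this probability is its
$P$-probability times $h(g)$. Thus $\beta$ determines $h$.

\smallskip\noindent
\emph{Step 3: every slender point occurs.}
Let $\varphi$ satisfy \eqref{eq:slender} for $\beta$. Then $\varphi\ge1$ on
$H$. As $\varphi$ is positive and $Q\varphi\le\varphi$, we have
$\varphi(w)\ge F(w,x)\varphi(x)$ for all $w,x$. Hence
$\Lambda\varphi\ge1/\varphi$ on $H$.

Let $C_2$ be the constant in the upper bound of Proposition~\ref{pro:est}(c),
and put $f=m_n-\sqrt{C_2}\,\varphi-C_2v$. At the points of $H_n$ where $f>0$,
\[
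\Lambda f\le\frac{C_2}{m_n}-\frac{\sqrt{C_2}}{\varphi}\le0\,.
\]
Also $f(y_{n+1})<0$. By the maximum principle there are no such points, so that
$m_n\le C\varphi$ on $H_n$. The expected number of visits to $y_j$ is the mean
of $s_{y_j}^2$. Together with Proposition~\ref{pro:est}(b), this gives
\begin{equation}\label{eq:k}
\Ex^{(n)}[k_j+1]\le C\varphi(y_j)^2\qquad(j\le n).
\end{equation}

For $i<N\le n$, put $\Sigma=\sum_{j=i+1}^N1/(k_j+1)$ and
$\sigma=\sum_{j=i+1}^N\varphi(y_j)^{-2}$. The Cauchy--Schwarz inequality gives
$\sigma^2\le\Sigma\cdot\sum_{j=i+1}^N\varphi(y_j)^{-4}(k_j+1)$, whence
$\Ex^{(n)}[1/\Sigma]\le C/\sigma$. The product over $j$ in
Lemma~\ref{lem:return} is at most $e^{-\Sigma}\le1/\Sigma$. Splitting according
to whether $k_i>L$, we get for every $L>0$
\begin{equation}\label{eq:noreturn}
\Pb^{(n)}[W_{i,N}\ge1]\le\frac{C\varphi(y_i)^2}L+\frac{CL}\sigma\,.
\end{equation}
Since $\sigma\to\infty$ as $N\to\infty$, the left hand side tends to $0$,
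uniformly in $n\ge N$.

The function $F_n^\beta$ is harmonic at all states with position in $\T_n$, and
$F_n^\beta(e)>0$. By Harnack's inequality, the sequence
$F_n^\beta/F_n^\beta(e)$ is pointwise bounded. Let $h$ be the limit of any
convergent subsequence. It is positive and harmonic, and along that subsequence
$\Pb^{(n)}\to\Pb^h$ on cylinder sets.

Given $k_N$, the law of $\tau_{N+1}$ under $\Pb^{(n)}$ does not depend on
$n\ge N$, by Lemma~\ref{lem:splice}. By \eqref{eq:k}, these laws are tight. So
$\tau_{N+1}$ is $\Pb^h$-almost surely finite. Consider the event that
$\tau_{N+1}$ is finite and that either the walk returns to $\T_i$ afterwards,
or $Y_{\tau_{N+1}}\ne\zeta$ on $\T_i$. Under $\Pb^{(n)}$ it implies
$W_{i,N}\ge1$. It is a union of cylinder sets, so its $\Pb^h$-probability also
obeys the bound \eqref{eq:noreturn}. Thus, for every $i$, the $h$-process
almost surely leaves $\T_i$ for good, with the configuration $\zeta$ on $\T_i$.
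In other words, it converges to $\beta$.

Now decompose $h$ into minimal harmonic functions. Almost all of them have the
limit point $\beta$, so they coincide by Step 2. Hence $h$ is minimal and
$\beta(h)=\beta$. Again by Step 2, $h$ does not depend on the subsequence. This
proves the formula for $K_\beta$.

\smallskip
Finally, $h\mapsto\beta(h)$ is an injective Borel map between standard Borel
spaces. It is therefore a Borel isomorphism onto its image, and the integral
representation carries over to $\Pi^*$.
\end{proof}

We now make the test \eqref{eq:slender} concrete. A vertex lies \emph{over}
$y_j$ if $y_j$ is the point of the ray closest to it. Let $N_j$ be the largest
distance from $y_j$ of a vertex of $H$ over $y_j$. Let $N_j'\le N_j$ be the
largest number such that, for some side branch at $y_j$, the hull contains all
vertices of that branch within distance $N_j'$ from $y_j$.

\begin{cor}\label{cor:examples}
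\hfill
\begin{enumerate}
\item[(a)] If $\mu$ is not symmetric, the minimal Martin boundary is all of
$\Pi$.
\item[(b)] Let $\mu$ be symmetric. If $N_j=O(j)$, then $\beta\in\Pi^*$. If
$\sum_j1/(N_j'+1)<\infty$, then $\beta\notin\Pi^*$. In particular,
$\Pi^*\ne\Pi$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The constant function $\varphi=(1-\kappa)^{-1/2}$ satisfies
\eqref{eq:slender}.

(b) Let $\psi=\sum_{y\in H}G(\cdot,y)$. Consider the vertices over $y_j$ at a
given distance from $y_j$. Each visit to this set is the last one with
probability at least $q_0(1-\theta)$. If $N_j=O(j)$, it follows that
\[
\psi(y_i)\le C\sum_j\theta^{|i-j|}(N_j+1)=O(i+1)\,.
\]
So $\psi$ is finite, and $\psi-Q\psi=\one_H$. For $\varphi=\sqrt{2\psi}$,
Jensen's inequality gives
$Q\varphi\le(\varphi^2-2\cdot\one_H)^{1/2}\le\varphi-\one_H/\varphi$. Thus
\eqref{eq:slender} holds.

Conversely, let $\varphi$ satisfy the first condition in \eqref{eq:slender}.
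Let $w$ be the first vertex of the side branch that defines $N_j'$. The
$q$-walk from $w$ stays in that branch forever with probability at least
$1-\theta$. So $Q^l\one_H(w)\ge1-\theta$ for $l<N_j'$. By the Cauchy--Schwarz
inequality and $Q^l\varphi\le\varphi$,
\[
\varphi(w)\ge\sum_{l<N_j'}Q^l(\one_H/\varphi)(w)
\ge\sum_{l<N_j'}\frac{\bigl(Q^l\one_H(w)\bigr)^2}{Q^l\varphi(w)}
\ge\frac{(1-\theta)^2N_j'}{\varphi(w)}\,.
\]
As $\varphi(y_j)\ge\max\{1,q_0\varphi(w)\}$, we get
$\varphi(y_j)^2\ge(N_j'+1)/C$. Hence the series in \eqref{eq:slender} converges
whenever $\sum_j1/(N_j'+1)$ does.
\end{proof}

\section{Final remarks}\label{final}

The measure that represents the constant function $1$ in
Theorem~\ref{thm:main} is the limit distribution of the random walk. So $\Pi^*$
has full harmonic measure, and for the walks \eqref{eq:P} one recovers the
Poisson boundary of \cite{KW}. The theorem also shows that slenderness does not
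depend on the root $o$, or on the states of finitely many lamps.

\medskip

The loss of boundary points can be understood as follows. A symmetric walk that
is forced to visit every vertex of a branch up to depth $N$ does not do so by a
depth-first search. Because of the positive term \eqref{eq:rho}, it returns to
the base of the branch on the order of $N$ times. This resembles the entropic
repulsion of random surfaces. When these numbers grow too quickly along the
ray, Lemma~\ref{lem:return} shows that the walk would have to come back from
arbitrarily far away in order to finish its work. A single trajectory
converging to $\uf$ cannot do that.

\medskip

Our proof uses nearest neighbour steps and the uniform resetting of the lamps.
It does not cover general finitely supported measures on $\Gamma$, nor the
``walk or switch'' example of \cite{KW}. In that example the lamps contribute
further terms to $\rho_x$ at regular vertices, which need not be monotone. We
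have also not described the non-minimal points of the Martin compactification.
These questions remain open.

\end{document}
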